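\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Atkin--Lehner symmetry and equidistribution of zeros of newforms in the level aspect}
\author{Claude}
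\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soundararajan asked whether the zeros of holomorphic newforms equidistribute when the level grows and the weight stays fixed. We show that they do, after projection to level one, when the level runs through a set of density one and a proportion $o(1)$ of each Galois orbit of newforms is discarded. No form with rational coefficients has to be discarded. In particular, the critical points of modular parametrizations of elliptic curves equidistribute along these conductors.
\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $q$, write $Y_0(q)=\Gamma_0(q)\backslash\HH$ and $\psi(q)=[\SL_2(\Z):\Gamma_0(q)]$. Denote by
\begin{equation}
d\mu=\frac3\pi\,\frac{dx\,dy}{y^2}
\end{equation}
the hyperbolic probability measure on $Y_0(1)$.

Let $f$ be a normalized holomorphic newform of even weight $k$ on $\Gamma_0(q)$. Its zeros, projected to $Y_0(1)$, define a measure
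\begin{equation}
\nu_f(\phi)=\sum_{z\in Y_0(q)}\frac{\ord_z f}{e_z}\,\phi(z),
\end{equation}
where $e_z$ is the order of the stabilizer of $z$ in $\Gamma_0(q)/\{\pm1\}$. When $\nu_f\neq0$ we compare it with $\mu$ by means of
\begin{equation}
\mathcal D_f(\phi)=\frac{\nu_f(\phi)}{\nu_f(1)}-\mu(\phi).
\end{equation}
The Fourier coefficients of $f$ generate a totally real field $K_f$. Each embedding $\sigma:K_f\to\R$ gives a newform $f^\sigma$ of the same weight and level.

Let $\omega(q)$ be the number of distinct primes dividing $q$. Write $q=q_1q_2$, where $q_2$ is the product of the primes that divide $q$ exactly once. We consider sequences of pairs $(q,k)$ with $q\to\infty$ such that:
\begin{enumerate}
\item[(i)] $\omega(q)\log\omega(q)/\log\log(kq)\to\infty$;
\item[(ii)] for each fixed discriminant $D<0$, the number of primes $p\mid q$ with $\left(\frac Dp\right)=-1$ tends to infinity;
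\item[(iii)] $q_1\le q^{1/10}$, and each invertible class modulo $q_1$ contains a positive divisor $m\le\sqrt q$ of $q_2$.
\end{enumerate}
Condition (iii) is automatic for squarefree $q$.

\begin{theo}\label{thmmain}
Let $f$ run through a sequence of newforms whose levels and weights satisfy {\rm(i)--(iii)}. Then $\nu_f(1)\sim k\psi(q)/12$, and for every bounded continuous function $\phi$ on $Y_0(1)$,
\begin{equation}\label{eqmain}
\frac1{[K_f:\Q]}\sum_{\sigma:K_f\to\R}|\mathcal D_{f^\sigma}(\phi)|\longrightarrow0.
\end{equation}
There is a set $\mathcal Q$ of positive integers, of natural density one, such that {\rm(i)--(iii)} hold whenever $q\to\infty$ in $\mathcal Q$ and $k\le q$.
\end{theo}

\begin{cor}\label{cormain}
Fix an even $k\ge2$ and let $q\to\infty$ in $\mathcal Q$.
\begin{enumerate}
\item One can discard a proportion $o(1)$ of the newforms of weight $k$ and level $q$ so that $\nu_f/\nu_f(1)\to\mu$ weakly along every sequence of the remaining forms.
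\item The same convergence holds along every sequence of newforms with $[K_f:\Q]$ bounded.
\item Let $E/\Q$ be any elliptic curve of conductor $q$, with a modular parametrization $X_0(q)\to E$. Its critical points, counted with multiplicity and projected to level one, equidistribute with respect to $\mu$.
\end{enumerate}
\end{cor}

In level one, Rudnick \cite{Ru} showed that equidistribution of the mass $y^k|f|^2d\mu$ as $k\to\infty$ forces equidistribution of the zeros. Holowinsky and Soundararajan \cite{HS} proved the required statement about the mass, and Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} obtained a version on small scales. Mass equidistribution in the level aspect is due to Nelson \cite{Ne} and Nelson--Pitale--Saha \cite{NPS}. It has recently been strengthened to locally uniform convergence of the density \cite{Bey}.

Soundararajan asked in 2010 for a level aspect analogue of Rudnick's theorem. Nelson \cite[\S1.1]{Ne} records the question and formulates it for the measures $\nu_f$; it is noted again as unsolved in \cite{BJ}. As Nelson explains, the mass controls the sum of $y^k|f|^2$ over a fibre of $Y_0(q)\to Y_0(1)$, whereas the zeros depend on the product. We know of no earlier equidistribution result for the zeros of cuspidal newforms of fixed weight.

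Theorem \ref{thmmain} answers the question for almost all levels and almost all forms. It does not answer it in full. Levels with few prime factors, such as primes, are not covered, and a large Galois orbit may still contain exceptional forms.

We deduce Theorem \ref{thmmain} from two statements. The first is about divisors in general. Let $h$ be the absolute logarithmic Weil height. For a nonzero effective divisor $Z=\sum m_P[P]$ on $Y_0(q)$ supported on algebraic points, put
\[
\nu_Z(\phi)=\frac1{\deg Z}\sum_Pm_P\,\phi(P),\qquad h(Z)=\frac1{\deg Z}\sum_Pm_P\,h(j(P)).
\]

\begin{theo}\label{thmdivisor}
Let $q\to\infty$ along a sequence satisfying {\rm(ii)}. For each $q$, let $K$ be a totally real number field, and let $Z$ be a nonzero effective divisor on $Y_0(q)$ which is defined over $K$ and invariant under all Atkin--Lehner involutions. Suppose that $h(Z)\le L$, where $L\ge\log q$ and
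\begin{equation}\label{eqhyp}
\omega(q)\log\omega(q)/\log L\longrightarrow\infty.
\end{equation}
Then for every bounded continuous $\phi$ on $Y_0(1)$,
\[
\frac1{[K:\Q]}\sum_{\sigma:K\to\R}|\nu_{Z^\sigma}(\phi)-\mu(\phi)|\longrightarrow0.
\]
\end{theo}

The second statement says that the zeros of a newform form such a divisor. Let $\Delta$ be the discriminant cusp form, and let $Z_f$ be the divisor of $f^{12}/\Delta^k$ on $Y_0(q)$. Then $\deg Z_f=12\nu_f(1)$ and $\nu_{Z_f}=\nu_f/\nu_f(1)$.

\begin{theo}\label{thmzeros}
Let $f$ be a newform of weight $k$ and level $q$, where $q$ is sufficiently large and satisfies {\rm(iii)}. Then, with absolute implied constants,
\[
\deg Z_f=k\psi(q)+O(q^{4/5}),\qquad h(Z_f)\ll\log(kq).
\]
\end{theo}

Section 2 fixes notation and states the results that we quote. Sections 3 and 4 contain the two estimates behind Theorem \ref{thmdivisor}, which is proved in Section 5. Section 6 proves Theorem \ref{thmzeros} and then Theorem \ref{thmmain} and its corollary.

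The argument for Theorem \ref{thmdivisor} runs as follows. By Atkin--Lehner invariance, we may replace $\phi(z)$ by an average $\Phi(z)$ of many translates $\phi(dz)$. This average is nearly constant outside a small set, so it remains to show that $Z$ does not concentrate on that set. The heights here may tend to infinity, and the equidistribution theorems for small points \cite{SUZ,Bi} do not apply. However, we can make the measure of the exceptional set smaller than any fixed power of $1/L$. An auxiliary function and the product formula then show that a large Galois orbit of height about $L$ puts little mass there. Small Galois orbits are handled by a second use of the symmetry, together with an isogeny estimate. Points with complex multiplication are treated separately.

\section{Notation and preliminary results}

\subsection{Modular curves}
We regard $\Qb$ as a subfield of $\C$. A point $z\in Y_0(N)$ corresponds to the pair
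\[
(E,C)=(\C/(\Z+\Z z),\langle1/N\rangle),
\]
consisting of an elliptic curve and a cyclic subgroup of order $N$. We give $Y_0(N)$ the quotient hyperbolic distance. Its area is $\pi\psi(N)/3$, and $\mu_N$ denotes the corresponding probability measure.

For $d\mid N$, the map $z\mapsto dz$ from $Y_0(N)$ to $Y_0(N/d)$ sends $(E,C)$ to $(E/C[d],C/C[d])$. Put $j_d(z)=j(dz)$. We use the usual model of $X_0(N)$ over $\Q$. Its function field is $\Q(j_1,j_N)$, and $j_N$ has degree $\psi(N)$ over $\C(j_1)$. The functions $j_d$ and the projections to lower level are defined over $\Q$. The Galois action on functions is the action on their Fourier coefficients at $\infty$.

Write $d\,\|\,N$ if $d\mid N$ and $(d,N/d)=1$. The Atkin--Lehner involution $w_d$ is defined over $\Q$, is induced by an isometry of $\HH$, and satisfies
\begin{equation}\label{eqAL}
j_1\circ w_d=j_d.
\end{equation}
A newform $f$ of level $q$ is an eigenvector of every $w_d$ with $d\,\|\,q$ \cite{AL}. Hence $Z_f$ is invariant under these involutions. It is defined over $K_f$, and $Z_f^\sigma=Z_{f^\sigma}$.

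\subsection{Hecke operators}
For $(m,N)=1$, define an operator on $L^2(Y_0(N),\mu_N)$ by
\[
T_mF(E,C)=\frac1{\psi(m)}\sum_{C'}F\bigl(E/C',(C+C')/C'\bigr),
\]
where $C'$ runs over the cyclic subgroups of $E$ of order $m$. This operator is self-adjoint and fixes constants. Moreover $T_mT_{m'}=T_{mm'}$ when $(m,m')=1$.

\begin{lem}\label{lemgap}
If $m$ exceeds an absolute constant, then $T_m$ has norm at most $m^{-1/5}$ on functions of mean zero, for every $N$ prime to $m$.
\end{lem}
\begin{proof}
The orthogonal complement of the constants decomposes into Maass cusp forms and unitary Eisenstein series. On an eigenfunction with normalized Hecke eigenvalues $\lambda(\cdot)$, the operator $T_{p^n}$ acts by
\[
\psi(p^n)^{-1}\bigl(p^{n/2}\lambda(p^n)-p^{n/2-1}\lambda(p^{n-2})\bigr),
\]
where $\lambda(p^{-1})=0$. We have $|\lambda(p^n)|\le(n+1)p^{7n/64}$, by Kim--Sarnak \cite{Ki} for cusp forms and trivially for Eisenstein series. The norm is therefore $O_\epsilon(m^{-25/64+\epsilon})$.
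\end{proof}

\subsection{Isogeny estimates}
Let $E,E'$ be elliptic curves over a number field of degree $\ell$ which are isogenous over $\Qb$. Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR}, sharpening Masser and W\"ustholz \cite{MaWu}, show that there is a $\Qb$-isogeny between them of degree
\[
O\bigl(\ell^2(\max\{1,h_F(E)\}+\log\ell)^2\bigr).
\]
The constant is absolute. Here $h_F$ is the stable Faltings height, which satisfies $h_F(E)\le h(j(E))/12+O(1)$.

\begin{lem}\label{lemisog}
Let $E,E'$ be elliptic curves over $\Qb$ without complex multiplication, joined by a cyclic isogeny of degree $m$. If $[\Q(j(E),j(E')):\Q]\le\ell$ and $h(j(E))\le H$ with $H\ge1$, then $m\ll\ell^4H^2$.
\end{lem}
\begin{proof}
Both curves have models over $\Q(j(E),j(E'))$. The group $\Hom(E,E')$ is infinite cyclic, and a cyclic isogeny generates it. So $m$ is the least degree of an isogeny, and the bound above applies.
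\end{proof}

\subsection{CM points and genera}
For a discriminant $D<0$, not necessarily fundamental, let $\mathcal O_D$ be the quadratic order of discriminant $D$. The points of $Y_0(1)$ with endomorphism ring $\mathcal O_D$ form a torsor under $\Pic(\mathcal O_D)$. A \emph{genus} is an orbit of the subgroup of squares. We quote the following form of Duke's theorem.

\begin{theo}\label{thmgenus}
Let $G_D$ be any genus of discriminant $D$. As $D\to-\infty$, the uniform probability measure on $G_D$ converges weakly to $\mu$.
\end{theo}

For the whole set of points of discriminant $D$, the corresponding statement is due to Duke \cite{Du} and Clozel--Ullmo \cite{CU}. That case is all we need when $K=\Q$. The statement for genera is a known consequence of Waldspurger's formula and subconvexity; see \cite[Theorem 6]{HM} for maximal orders and the introduction of \cite{Kh} for the general setting.

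We recall how arbitrary conductors enter. Let $u$ be a Hecke--Maass cusp form or a unitary Eisenstein series of level one. For a real character $\chi$ of $\Pic(\mathcal O_D)$, let $S(D,\chi)$ be the $\chi$-twisted sum of $u$ over the points of discriminant $D$. If $\chi$ is primitive, the explicit Waldspurger formula \cite{MW} (or Hecke's formula, for Eisenstein series) and subconvexity \cite{MV} give $S(D,\chi)\ll_u|D|^{1/2-\delta}$ for an absolute $\delta>0$. For Eisenstein series the dependence on the spectral parameter is polynomial. For the pullback of $\chi$ to discriminant $Dc^2$, the Hecke relations give $S(Dc^2,\chi)\ll_\epsilon c^{1/2+7/64+\epsilon}|S(D,\chi)|$. There are $O_\epsilon(|D|^\epsilon)$ real characters, and $\#\Pic(\mathcal O_D)\gg_\epsilon|D|^{1/2-\epsilon}$, so Weyl's criterion applies.

\begin{lem}\label{lemreal}
A divisor on $Y_0(1)$ defined over a totally real field has constant multiplicity on each genus.
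\end{lem}
\begin{proof}
We may assume that the field $K$ is Galois over $\Q$. Then $\Gal(\Qb/K)$ is a normal subgroup of $\Gal(\Qb/\Q)$ containing complex conjugation $c$. The Galois action on the points of discriminant $D$ factors through $\Pic(\mathcal O_D)\rtimes\langle c\rangle$, where $c$ acts by inversion. The image of $\Gal(\Qb/K)$ therefore contains $aca^{-1}c^{-1}=a^2$ for every $a\in\Pic(\mathcal O_D)$.
\end{proof}

\section{A large deviation bound for Atkin--Lehner averages}

In this section $\phi$ is a real function on $Y_0(1)$ with $|\phi|\le1$ and $\mu(\phi)=0$. We average its translates in two stages. The first stage makes the variance small. The second uses the standard bound for the visits of an expander walk to a small set \cite{AKS,AFWZ}.

\begin{prop}\label{propdeviation}
Let $0<\eta<1$, and let $s$ be sufficiently large in terms of $\eta$. Let $a_1,\dots,a_s,b_1,\dots,b_s$ be pairwise coprime integers, all at least $s$, with product $N$. Define a function on $Y_0(N)$ by
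\begin{equation}\label{eqPhi}
\Phi(z)=\frac1{s^2}\sum_{i=1}^s\sum_{l=1}^s\phi(a_ib_1\cdots b_l\,z).
\end{equation}
Then
\[
\mu_N\{|\Phi|>2\eta\}\le s^{-\eta s/6}.
\]
\end{prop}
\begin{proof}
Choose $(E,C)\in Y_0(N)$ at random according to $\mu_N$. Given $E$, the subgroups $C[a_i]$ and $C[b_l]$ are independent, and each is uniformly distributed among the cyclic subgroups of its order.

Put $N_0=a_1\cdots a_s$, and let $\Phi_0(z)=s^{-1}\sum_i\phi(a_iz)$, a function on $Y_0(N_0)$. For $i\ne i'$, independence and Lemma \ref{lemgap} give
\[
\Bigl|\int\phi(a_iz)\phi(a_{i'}z)\,d\mu_{N_0}\Bigr|=|\langle T_{a_i}\phi,T_{a_{i'}}\phi\rangle|\le s^{-2/5}.
\]
Hence $\|\Phi_0\|_2^2\le s^{-1}+s^{-2/5}$. By Chebyshev's inequality, the set $U=\{|\Phi_0|>\eta\}$ has measure at most $s^{-1/5}$ once $s$ is large.

Let $\Pi$ be multiplication by $1_U$ on $L^2(Y_0(N_0))$. Let $m\ge s$ be prime to $N_0$, and split $T_m$ into the projection on constants and the rest. This gives
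\begin{equation}\label{eqrestricted}
\|\Pi T_m\Pi\|\le\mu_{N_0}(U)+m^{-1/5}\le2s^{-1/5}.
\end{equation}

Now put $y_l=b_1\cdots b_l\,z\in Y_0(N_0)$. An isogeny of degree prime to $b_l$ induces a bijection on cyclic subgroups of order $b_l$. So $y_1,\dots,y_s$ is a Markov chain in which each $y_l$ has law $\mu_{N_0}$, and the step from $y_{l-1}$ to $y_l$ has transition operator $T_{b_l}$. For indices $l_1<\dots<l_t$, let $m_i$ be the product of the $b_l$ with $l_{i-1}<l\le l_i$. By \eqref{eqrestricted},
\begin{align*}
\mu_N\{y_{l_1},\dots,y_{l_t}\in U\}&=\bigl\langle1_U,(\Pi T_{m_2}\Pi)\cdots(\Pi T_{m_t}\Pi)1_U\bigr\rangle\\
&\le(2s^{-1/5})^t.
\end{align*}

Finally, $\Phi(z)=s^{-1}\sum_l\Phi_0(y_l)$ and $|\Phi_0|\le1$. If $|\Phi(z)|>2\eta$, then at least $t=\lceil\eta s\rceil$ of the $y_l$ lie in $U$. There are at most $2^s$ choices of $t$ indices, so for large $s$,
\[
\mu_N\{|\Phi|>2\eta\}\le4^ss^{-\eta s/5}\le s^{-\eta s/6}.\qedhere
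\]
\end{proof}

\section{Galois orbits and sets of small measure}

The next estimate is uniform in the level. Its proof is a box principle construction of an auxiliary function. Such constructions were used by Mignotte \cite{Mi} to study the conjugates of algebraic numbers of small height.

\begin{prop}\label{proporbit}
Let $0<\rho\le1$, $\delta>0$ and $H\ge1$, and put $n=\psi(N)$. Let $B\subset Y_0(N)$ be a set whose open $\rho$-neighbourhood has $\mu_N$-measure at most $\delta$. Let $Q\in Y_0(N)(\Qb)$ have degree greater than $2n^2$ over $\Q$, and suppose that
\[
h(j_1(Q))\le H,\qquad h(j_N(Q))\le H.
\]
Then the proportion of the Galois conjugates of $Q$ that lie in $B$ is $O_\rho(H\delta^{1/3})$.
\end{prop}
\begin{proof}
Let $\Lambda\ge1$ be a parameter, and put
\[
B'=\{z\in B:|j_1(z)|\le e^\Lambda,\ |j_N(z)|\le e^\Lambda\}.
\]
By the definition of the height, at most a proportion $2H/\Lambda$ of the conjugates of $Q$ lie in $B\setminus B'$.

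\emph{Covering $B'$.} For $z\in\HH$ let $y(z)=\max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma z$. Then $\log^+|j(z)|=2\pi y(z)+O(1)$, and $\log y(z)$ is $1$-Lipschitz. In particular $y(z)\ll\Lambda$ and $y(Nz)\ll\Lambda$ on $B'$.

A ball of radius $\rho/4$ about $z$ in $Y_0(1)$ has area $\gg_\rho1/y(z)$, as one sees in the standard fundamental domain. The corresponding ball in $Y_0(N)$ maps onto it, so its area is at least as large. Choose a maximal $\rho/2$-separated subset $z_1,\dots,z_m$ of $B'$. The open balls of radius $\rho/4$ about these points are disjoint and lie in the $\rho$-neighbourhood of $B$. Therefore
\begin{equation}\label{eqcover}
m\ll_\rho\delta n\Lambda.
\end{equation}

Lift each $z_i$ to $\HH$, and use the coordinate $w=2(z-z_i)/(z-\bar z_i)$ around it. The disc $|w|\le1/2$ contains the hyperbolic ball of radius $1/2$, so these $m$ discs cover $B'$. The disc $|w|\le1$ is the ball of radius $\log3$, so on it we have
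\begin{equation}\label{eqjbound}
\log^+|j_1|\ll\Lambda,\qquad\log^+|j_N|\ll\Lambda.
\end{equation}

\emph{The auxiliary function.} Consider the functions
\[
\sum_{0\le a,b<n}c_{ab}\,j_1^aj_N^b,\qquad c_{ab}\in\Z,\quad0\le c_{ab}\le e^n.
\]
They are distinct, because $j_N$ has degree $n$ over $\C(j_1)$, and there are more than $e^{n^3}$ of them. By \eqref{eqjbound}, each is bounded by $e^{c_1\Lambda n}$ on every disc $|w|\le1$, where $c_1$ is absolute. Its Taylor coefficients in $w$ obey the same bound. So there is an integer $M\ll\Lambda n$ such that the terms of degree at least $M$ contribute at most $e^{-\Lambda n}/4$ on $|w|\le1/2$.

Divide the complex disc of radius $e^{c_1\Lambda n}$ into $e^{O(\Lambda n)}$ cells of diameter at most $e^{-\Lambda n}/4$. For each function, record the cells containing its first $M$ Taylor coefficients at $z_1,\dots,z_m$. By \eqref{eqcover}, the number of possible records is at most
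\[
\exp(O(mM\Lambda n))\le\exp(c_2\delta\Lambda^3n^3),
\]
where $c_2$ depends only on $\rho$.

Take $\Lambda=(c_2\delta)^{-1/3}$. We may assume that $\Lambda\ge1$, since otherwise the proposition is trivial. Then two of the functions have the same record. Their difference $F$ is nonzero, has integer coefficients of absolute value at most $e^n$, and satisfies
\begin{equation}\label{eqsmall}
|F|\le\frac{e^{-\Lambda n}}4\sum_{i\ge0}2^{-i}+2\cdot\frac{e^{-\Lambda n}}4=e^{-\Lambda n}\qquad\text{on }B'.
\end{equation}

\emph{The product formula.} Both $j_1$ and $j_N$ have degree $n$ as functions on $X_0(N)$. Hence $F$ has at most $2n(n-1)$ poles, and at most that many zeros. Since $F$ is defined over $\Q$ and $Q$ has more than $2n^2$ conjugates, $F(Q)\ne0$.

At each place $v$ of $\Q(Q)$ we have
\[
\log|F(Q)|_v\le n\log^+|j_1(Q)|_v+n\log^+|j_N(Q)|_v+
\begin{cases}3n,&v\mid\infty,\\0,&v\nmid\infty,\end{cases}
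\]
because $\log(n^2e^n)\le3n$. Let $\theta$ be the proportion of the embeddings $\Q(Q)\to\C$ that send $Q$ into $B'$. Use \eqref{eqsmall} at these embeddings and the last bound everywhere else. The product formula gives
\[
0\le-\theta\Lambda n+2Hn+3n.
\]
The proportion of conjugates in $B$ is therefore at most $\theta+2H/\Lambda\le7H/\Lambda$, as required.
\end{proof}

\section{Proof of Theorem \ref{thmdivisor}}

It suffices to treat Lipschitz functions of compact support. Indeed, let $\phi$ be continuous with $|\phi|\le1$, and let $\epsilon>0$. Choose compactly supported Lipschitz functions $\chi,\phi'$ with $0\le\chi\le1$, $\mu(\chi)>1-\epsilon$ and $|\phi'-\chi\phi|\le\epsilon$. Every probability measure $\nu$ then satisfies
\[
|\nu(\phi)-\mu(\phi)|\le|\nu(\phi')-\mu(\phi')|+|\nu(\chi)-\mu(\chi)|+4\epsilon.
\]
After subtracting the mean and rescaling, we may thus assume that $\phi$ is real and $1$-Lipschitz, with $|\phi|\le1$ and $\mu(\phi)=0$.

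Choose $\sigma$ uniformly at random. Then choose a point $P=(E,C)$ of $Z^\sigma$ with probability proportional to its multiplicity. We must show that
\[
\Ex\bigl|\Ex[\phi(P)\mid\sigma]\bigr|\longrightarrow0.
\]
We use two invariance properties.
\begin{itemize}
\item The law of $P$ is proportional to $\sum_\sigma Z^\sigma$, so it is invariant under $\Gal(\Qb/\Q)$.
\item By \eqref{eqAL}, for $d\,\|\,q$ the variables $j_d(P)$ and $j_1(P)$ have the same law, even conditionally on $\sigma$.
\end{itemize}
Let $\mathcal N$ be the event that $E$ has no complex multiplication. This property is unchanged by isogeny. Fix $0<\eta<1$.

\subsection{Points without complex multiplication}
Fix an integer $r\ge2$ and put $s=\lfloor\omega(q)/(40r+3)\rfloor$. By \eqref{eqhyp},
\begin{equation}\label{eqslarge}
s\log s/\log L\longrightarrow\infty.
\end{equation}
List the prime powers $p^c\,\|\,q$, with $c\ge1$, in increasing order, and skip the first $s$ of them. Call the next $2s$ of them $a_1,\dots,a_s,b_1,\dots,b_s$. All of these exceed $s$. Let $N$ be their product. Divide the following $40rs$ prime powers into $r$ groups of $40s$, with products $M_1,\dots,M_r$. Put $n=\psi(N)$ and $H=L^2$. For large $q$ we have
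\begin{equation}\label{eqsizes}
n\le N^2,\qquad H\le s^{2s}\le N,\qquad M_i\ge N^{20}.
\end{equation}

\begin{lem}\label{lemdegree}
For large $q$, with probability at least $\Prob(\mathcal N)-1/r-2/L$ the event $\mathcal N$ occurs and
\begin{equation}\label{eqgood}
[\Q(j_1(P)):\Q]>2n^2,\qquad h(j_1(P))\le H,\qquad h(j_N(P))\le H.
\end{equation}
\end{lem}
\begin{proof}
Both $h(j_1(P))$ and $h(j_N(P))$ have expectation $h(Z)\le L$. So each of them exceeds $H$ with probability at most $1/L$.

For $d\,\|\,q$, let $\mathcal E_d$ be the event that $j_d(P)$ is not a singular modulus, has degree at most $2n^2$, and has height at most $H$. Its probability does not depend on $d$. Suppose that $\mathcal E_{M_i}$ and $\mathcal E_{M_{i'}}$ both occur, with $i\ne i'$. The composite
\[
E/C[M_i]\longrightarrow E\longrightarrow E/C[M_{i'}]
\]
of two cyclic isogenies of coprime degrees is cyclic of degree $M_iM_{i'}$. The $j$-invariants of its source and target generate a field of degree at most $4n^4\le4N^8$. Lemma \ref{lemisog} and \eqref{eqsizes} give
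\[
N^{40}\le M_iM_{i'}\ll N^{32}H^2\le N^{34},
\]
which is impossible for large $q$. Thus $\mathcal E_{M_1},\dots,\mathcal E_{M_r}$ are disjoint, and $\Prob(\mathcal E_1)\le1/r$.
\end{proof}

Let $\Phi$ be the average \eqref{eqPhi}, pulled back to $Y_0(q)$. Each $d=a_ib_1\cdots b_l$ satisfies $d\,\|\,q$, so
\begin{equation}\label{eqreplace}
\Ex[\phi(P)1_{\mathcal N}\mid\sigma]=\Ex[\Phi(P)1_{\mathcal N}\mid\sigma].
\end{equation}
The maps $z\mapsto dz$ are isometries of $\HH$, so $\Phi$ is $1$-Lipschitz. Hence the $\eta$-neighbourhood of $B=\{|\Phi|>3\eta\}\subset Y_0(N)$ is contained in $\{|\Phi|>2\eta\}$. By Proposition \ref{propdeviation}, it has measure at most $s^{-\eta s/6}$.

The conditions \eqref{eqgood} are Galois invariant. When they hold, the image $Q$ of $P$ in $Y_0(N)$ satisfies the hypotheses of Proposition \ref{proporbit}. The law of $P$ is uniform on each Galois orbit, and the uniform measure on the orbit of $P$ projects to that on the orbit of $Q$. Therefore
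\[
\Prob\bigl(\text{\eqref{eqgood} holds and }|\Phi(P)|>3\eta\bigr)\ll_\eta L^2s^{-\eta s/18}.
\]
This tends to zero by \eqref{eqslarge}. Together with Lemma \ref{lemdegree} and \eqref{eqreplace}, it gives
\begin{equation}\label{eqnonCM}
\Ex\bigl|\Ex[\phi(P)1_{\mathcal N}\mid\sigma]\bigr|\le\Ex\bigl[|\Phi(P)|1_{\mathcal N}\bigr]\le3\eta+\frac1r+o(1).
\end{equation}

\subsection{Points with complex multiplication}
By Theorem \ref{thmgenus}, there is $D_0=D_0(\eta,\phi)$ such that the average of $\phi$ over any genus of discriminant $D<-D_0$ has absolute value at most $\eta$. The projection of $Z^\sigma$ to $Y_0(1)$ is defined over the totally real field $\sigma(K)$. By Lemma \ref{lemreal}, the points of discriminant less than $-D_0$ therefore contribute at most $\eta$ to $|\Ex[\phi(P)\mid\sigma]|$, for every $\sigma$.

Only finitely many discriminants remain.

\begin{lem}\label{leminert}
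If $q$ has $t\ge1$ prime factors $p$ with $\left(\frac Dp\right)=-1$, then $E$ has endomorphism ring $\mathcal O_D$ with probability at most $1/t$.
\end{lem}
\begin{proof}
For each such $p$, with $p^c\,\|\,q$, consider the event that $E/C[p^c]$ has endomorphism ring $\mathcal O_D$. Each of these events has the probability in question, so it suffices to show that they are disjoint.

If the events for $p$ and $p'\ne p$ both occur, then two curves with endomorphism ring $\mathcal O_D$ are joined by a cyclic isogeny of degree divisible by $p$. Write this isogeny as $\C/\mathfrak a\to\C/\mathfrak b$, where $\mathfrak a\subset\mathfrak b$ are lattices stable under $\mathcal O_D$. The $p$-torsion of $\mathfrak b/\mathfrak a$ has order $p$. But it is a vector space over $\mathcal O_D/p\mathcal O_D=\mathbb F_{p^2}$, which is a contradiction.
\end{proof}

By (ii) and Lemma \ref{leminert}, the points with $-D_0\le D<0$ have total probability $o(1)$. Adding \eqref{eqnonCM}, we obtain
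\[
\limsup_{q\to\infty}\Ex\bigl|\Ex[\phi(P)\mid\sigma]\bigr|\le4\eta+\frac1r.
\]
Since $\eta$ and $r$ were arbitrary, Theorem \ref{thmdivisor} follows.\qed

\begin{rem}
Condition (ii) cannot be omitted from Theorem \ref{thmdivisor}. Suppose that every prime factor of $q$ splits in $\Q(\sqrt{-7})$, and let $E=\C/\mathcal O_{-7}$. The Heegner points $(E,E[\mathfrak n])$ with $\mathcal O_{-7}/\mathfrak n\simeq\Z/q\Z$ form a rational divisor invariant under all Atkin--Lehner involutions. It lies entirely above $j=-3375$.
\end{rem}

\section{The divisor of a newform}

\subsection{Vanishing at the cusps}
When $q$ is not squarefree, a newform may vanish to order greater than one at a cusp. We read its Fourier coefficients there from translates of the local Whittaker newforms, a technique developed in \cite{NPS,Hu,CS}. A crude bound on the support of these translates is enough for us. We obtain it by a stabilizer argument of the kind used by Casselman \cite{Ca}.

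\begin{lem}\label{lemcusp}
If $q$ satisfies {\rm(iii)}, then a newform $f$ of level $q$ vanishes to order at most $q_1^2\sqrt q$ at every cusp.
\end{lem}
\begin{proof}
The involutions $w_p$ with $p\mid q_2$ preserve orders of vanishing. Applying them, we may assume that the cusp is $\gamma\infty$ with $\gamma\in\Gamma_0(q_2)$. Its width then divides $q_1$.

Let $\pi_p$ be the local representations attached to $f$. Let $W_p$ be their Whittaker newforms, for the standard additive characters of conductor $\Z_p$, normalized by $W_p(1)=1$. Put $a(y)=\operatorname{diag}(y,1)$. By the adelic Whittaker expansion, for positive rational $\alpha$ the coefficient of $e^{2\pi i\alpha z}$ in $f|_k\gamma$ is
\begin{equation}\label{eqcoefficient}
\alpha^{k/2}\prod_pW_p(a(\alpha)\gamma^{-1}).
\end{equation}
If $p\nmid q_1$, then $\gamma^{-1}$ fixes $W_p$. For $p\nmid q$, the factor at $p$ is thus $1$ when $\alpha\in\Z_p^\times$. For $p\mid q_2$, the representation $\pi_p$ is an unramified twist of the Steinberg representation, and the factor is $\pm|\alpha|_p\ne0$ when $\alpha\in\Z_p$.

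Now let $p^c\,\|\,q_1$ with $c\ge2$. The vector $V=\pi_p(\gamma^{-1})W_p$ is fixed by the principal congruence subgroup of level $p^c$. In particular its Kirillov function $\xi(y)=V(a(y))$ is invariant under $1+p^c\Z_p$. We claim that $\xi(y_p)\ne0$ for some $y_p$ with $v_p(y_p)\le c$.

Otherwise $\xi$ is supported in $p^{c+1}\Z_p$. Since $\xi$ determines $V$, the vector $V$ is then fixed by the upper unipotent matrices with entry in $p^{-c-1}\Z_p$. It is also fixed by the lower unipotent matrices with entry in $p^c\Z_p$. After a diagonal conjugation, the group generated by these contains $\SL_2(\Z_p)$ and $\left(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix}\right)$. By the Cartan decomposition it is all of $\SL_2(\Q_p)$. This is impossible, since $\pi_p$ is irreducible and infinite dimensional. The claim follows.

Put $\alpha_0=\prod_{p\mid q_1}p^{v_p(y_p)}\le q_1$. By (iii), there is a divisor $m\le\sqrt q$ of $q_2$ with $m\equiv y_p/\alpha_0\pmod{p^c}$ for every $p^c\,\|\,q_1$. For $\alpha=\alpha_0m$, every factor in \eqref{eqcoefficient} is nonzero. The order of vanishing is at most the width times $\alpha$, hence at most $q_1^2\sqrt q$.
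\end{proof}

The number of cusps is $\sum_{d\mid q}\varphi((d,q/d))\le\tau(q)\sqrt{q_1}$, where $\varphi$ is Euler's function and $\tau$ is the divisor function. By Lemma \ref{lemcusp}, the orders of $f$ at the cusps add up to at most
\[
\tau(q)q_1^{5/2}q^{1/2}\le\tau(q)q^{3/4}\ll q^{4/5}.
\]
The valence formula now gives the first assertion of Theorem \ref{thmzeros}:
\begin{equation}\label{eqdegree}
\deg Z_f=k\psi(q)-12\sum_{\text{cusps }\mathfrak c}\ord_{\mathfrak c}f=k\psi(q)+O(q^{4/5}).
\end{equation}

\subsection{The height of the zeros}
We use the following consequence of a theorem of \v{C}esnavi\v{c}ius, Neururer and Saha \cite[Theorem 1.3]{CNS}. If $f$ is a normalized newform of weight $k$ on $\Gamma_0(q)$ and $\gamma\in\SL_2(\Z)$, then all Fourier coefficients of $q^k(f|_k\gamma)$ are algebraic integers.

\begin{lem}\label{lemheight}
For a newform $f$ of level $q>1$, with $Z_f=\sum m_P[P]$, we have
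\[
\sum_Pm_P\,h(j(P))\ll k\psi(q)\log(kq).
\]
\end{lem}
\begin{proof}
The norm of $q^{12k}f^{12}/\Delta^k$ from $K_f(X_0(q))$ to $K_f(j)$ has no pole on $Y_0(1)$. So there is a polynomial $R_f\in K_f[X]$ with
\begin{equation}\label{eqnorm}
R_f(j(z))=\prod_{\gamma\in\Gamma_0(q)\backslash\SL_2(\Z)}\frac{\bigl(q^k(f|_k\gamma)(z)\bigr)^{12}}{\Delta(z)^k}.
\end{equation}
Its divisor of roots is $\sum m_P[j(P)]$, and $R_f^\sigma=R_{f^\sigma}$. The Fourier coefficients of the right side of \eqref{eqnorm} are algebraic integers. Since the expansion of $j$ has integer coefficients and leading coefficient $1$, the coefficients of $R_f$ are algebraic integers too. Hence $R=\prod_\sigma R_{f^\sigma}$ is a nonzero polynomial in $\Z[X]$.

The sum of the heights of the roots of such a polynomial is at most its logarithmic Mahler measure. Therefore
\begin{equation}\label{eqMahler}
[K_f:\Q]\sum_Pm_P\,h(j(P))\le\log\max_{|X|=1}|R(X)|.
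\end{equation}

The points $z$ of the standard fundamental domain with $|j(z)|=1$ lie in a fixed compact set. The cosets in \eqref{eqnorm} correspond to the points of $\mathbb P^1(\Z/q\Z)$. So each has a representative $\gamma$ whose bottom row $(c,d)$ satisfies $0\le c,d\le q$. For these $z$ and $\gamma$ we have $|cz+d|\gg1$, $\operatorname{Im}\gamma z\gg q^{-2}$ and $|\Delta(z)|\gg1$. By Deligne's bound, the $m$-th Fourier coefficient of $f^\sigma$ is at most $\tau(m)m^{(k-1)/2}\le2m^{k/2}$ in absolute value. Thus, for an absolute $c_3>0$,
\[
|f^\sigma(\gamma z)|\le2\sum_{m\ge1}m^{k/2}e^{-c_3m/q^2}\le(kq)^{O(k)}.
\]
Each of the $\psi(q)$ factors in \eqref{eqnorm} is therefore at most $(kq)^{O(k)}$, for every conjugate of $f$. Inserting this in \eqref{eqMahler} proves the lemma.
\end{proof}

For large $q$, \eqref{eqdegree} gives $\deg Z_f\ge k\psi(q)/2$. Lemma \ref{lemheight} then gives $h(Z_f)\ll\log(kq)$, which completes the proof of Theorem \ref{thmzeros}.

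\subsection{Proof of Theorem \ref{thmmain} and Corollary \ref{cormain}}
Assume (i)--(iii). Theorem \ref{thmzeros} gives $\nu_f(1)\sim k\psi(q)/12$. It also allows us to apply Theorem \ref{thmdivisor} to $Z_f$, with $K=K_f$ and $L$ a constant multiple of $\log(kq)$. Hypothesis \eqref{eqhyp} is then (i), and we obtain \eqref{eqmain}.

We next construct $\mathcal Q$. Let $\mathcal P$ be a set of primes with $\sum_{p\in\mathcal P}1/p=\infty$. The integers with no prime factor $p\,\|\,q$ in $\mathcal P\cap[1,x]$ have density
\[
\prod_{p\in\mathcal P,\ p\le x}\Bigl(1-\frac1p+\frac1{p^2}\Bigr),
\]
which tends to zero as $x\to\infty$. So almost every $q$ has a prime factor $p\,\|\,q$ in $\mathcal P$ with $p\le\sqrt q$. Splitting $\mathcal P$ into $t$ sets with divergent sums of reciprocals, we see that almost every $q$ has at least $t$ such factors. We now check that each of the following conditions holds on a set of density one.
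\begin{itemize}
\item $\omega(q)\ge\frac12\log\log q$. This is the theorem of Hardy and Ramanujan.
\item For given $D$ and $t$, at least $t$ primes $p\mid q$ have $\left(\frac Dp\right)=-1$. This follows from the observation above and Dirichlet's theorem.
\item Condition (iii). For each fixed value of $q_1$, it fails only on a set of density zero, by the same observation applied to the primes in each invertible class modulo $q_1$. The integers with $q_1>x$ have upper density at most $\sum1/m$, summed over the powerful numbers $m>x$, and this tends to zero.
\end{itemize}
This is a countable family of sets of density one. A diagonal argument gives a set $\mathcal Q$ of density one that lies in each of them up to finitely many elements. We may assume that every element of $\mathcal Q$ satisfies (iii). Along $\mathcal Q$ we then have (ii), and also (i) when $k\le q$. This proves Theorem \ref{thmmain}.

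For the corollary, choose a sequence $\phi_1,\phi_2,\dots$ which is uniformly dense in the unit ball of $C_c(Y_0(1))$, and put $d(f)=\sum_i2^{-i}|\mathcal D_f(\phi_i)|$. Then $\nu_f/\nu_f(1)\to\mu$ weakly if and only if $d(f)\to0$. Theorem \ref{thmmain} applies to arbitrary sequences of forms. So there are numbers $\epsilon(q)>0$, tending to zero along $\mathcal Q$, such that the average of $d$ over every Galois orbit of weight $k$ and level $q$ is at most $\epsilon(q)$. Discarding the forms with $d(f)>\epsilon(q)^{1/2}$ proves (1). The bound $d(f)\le[K_f:\Q]\,\epsilon(q)$ proves (2).

For (3), the ramification divisor of the parametrization is the divisor of the differential $f(z)\,dz$, where $f$ is the rational newform of weight $2$ attached to $E$. On $Y_0(q)$ it differs from $Z_f/12$ only at the $O(\tau(q))$ elliptic points, and by less than $1$ at each. Its part at the cusps has degree $O(q^{4/5})$ by \eqref{eqdegree}. Both are negligible compared with $\psi(q)$, so (3) follows from (2).\qed

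\end{document}
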